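# Index at infinity and an Andreev theorem for positive scalar curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask which non-obtuse dihedral angles can be prescribed on a spin manifold with corners that carries a metric of positive scalar curvature with mean convex faces. The angles determine a finite simplicial complex. Using a family of Dirac operators that are invertible at infinity, we show that the fundamental class of the manifold must vanish in the real $K$-homology of this complex. For simply connected manifolds with connected faces, this is the only obstruction after stabilization by Bott manifolds. In dimension $n\ge5$, no stabilization is needed if the complex has dimension at most $n+3$.

**Contents.** 1. Introduction. 2. Preliminary. 3. The index obstruction. 4. Construction of metrics. 5. Simple polytopes.

## 1. Introduction

In this article, we characterize the non-obtuse dihedral angles of Riemannian polyhedra of positive scalar curvature by a single $K$-homology class. Let $M$ be a compact $n$-dimensional spin manifold with corners, whose boundary is the union of nonempty embedded faces $F_1,\dots,F_m$, $m\geq1$. Fix a number $\alpha_{ij}\in(0,\pi/2]$ for each pair of faces that meet. An *$\alpha$-metric* is a smooth metric on $M$ whose scalar curvature, mean curvatures of faces and interior dihedral angles satisfy
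$$\mathrm{Sc}>0,\qquad H_i\ge0,\qquad \theta_{ij}\le\alpha_{ij}.$$
It is *exact* if the faces are totally geodesic and $\theta_{ij}\equiv\alpha_{ij}$.

Define a symmetric $m\times m$ matrix $A$ by
$$A_{ii}=1,\qquad A_{ij}=-\cos\alpha_{ij}\ \text{ if }F_i\cap F_j\ne\emptyset,\qquad A_{ij}=-1\ \text{ otherwise}.$$
Let $L$ be the simplicial complex of subsets $\sigma\subset\{1,\dots,m\}$ whose principal submatrix $A_\sigma$ is positive definite. We call $\alpha$ *locally spherical* if $L$ contains the nerve of the faces. This elementary condition is necessary for an $\alpha$-metric to exist. When it holds, $\partial M$ maps to $L$, and we obtain classes
$$[M]_{ko}\in\widetilde{ko}_{n-1}(L),\qquad [M]_{KO}\in\widetilde{KO}_{n-1}(L).$$
Let $B$ be a Bott manifold, that is, a closed simply connected spin $8$-manifold with $\hat A(B)=1$.

**Theorem 1.1.** *Suppose that $M$ is simply connected, its faces are connected, and $\alpha$ is locally spherical. The following are equivalent.*

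1. $[M]_{KO}=0$.
2. *$M\times B^k$ has an $\alpha$-metric for some $k\geq0$.*
3. *$M\times B^k$ has an exact $\alpha$-metric for some $k\ge0$.*

*If $n\ge5$ and $\dim L\le n+3$, the equivalence also holds with $k=0$.*

The bound on $\dim L$ holds, for example, if no $n+5$ faces meet pairwise, or if $\cos\alpha_{ij}\ge1/(n+4)$ for all pairs that meet. The theorem follows from two statements.

**Theorem 1.2.** *If $M$ has an $\alpha$-metric, then $\alpha$ is locally spherical and $[M]_{KO}=0$.*

**Theorem 1.3.** *Under the hypotheses of Theorem 1.1, if $n\ge5$ and $[M]_{ko}=0$, then $M$ has an exact $\alpha$-metric.*

Theorem 1.2 assumes nothing about the dimension or the fundamental group. For a simple polytope, the class in question is the fundamental class of the dual sphere in $L$. It therefore depends only on the combinatorial type and the angles.

Andreev [1] described the non-obtuse angles of compact polyhedra in hyperbolic $3$-space. Gromov [11, §1.7] asked for the possible combinatorial types of mean convex polyhedra with acute angles and nonnegative scalar curvature. L. Yu [25] determined the types of three-dimensional simple polytopes that have an $\alpha$-metric with all $\alpha_{ij}=\pi/2$, and gave examples in higher dimensions.

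The closest obstruction results concern Gromov's dihedral rigidity conjecture. They are due to Li [16], Wang–Xie–Yu [23], Brendle [4], Brendle–Wang [5] and Bi [3], and to Wang–Xie [22] without a spin assumption. These results compare a metric with one fixed convex model. In Theorem 1.1 no model is given, the angles vary continuously, and the obstruction has a converse.

The complex $L$ is Moussong's nerve [17]. If every $\alpha_{ij}$ is a submultiple of $\pi$, one can reflect $M$ in its faces and use the index theory of a Coxeter group. For other angles there is no such reflection construction, and this is the main difficulty.

Our starting point is the index of an operator that is invertible at infinity, introduced by Bunke [6]. Chen, Liu, Wang and Yu [8] studied it, in particular, for manifolds with corners whose faces have positive scalar curvature. Here the curvature is positive in the interior, and invertibility at infinity comes from a large potential placed outside $M$. No boundary condition is imposed at the corners. The estimate for this operator rests on the identity behind Witten's deformation [24]; see Cecchini–Zeidler [7] for potentials in scalar curvature comparison.

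The main new step is the choice of potentials. We use the Gram matrices of Euclidean simplices whose angles are at least $\alpha$, and assemble them into a family over the Alexander dual of $L$. This family plays the part of Kasparov's dual Dirac element [14], and it detects all of $\widetilde{KO}_*(L)$.

The converse follows the scheme of Gromov–Lawson [12] and Stolz [19, 20]. Its surgery argument is modelled on Hanke's equivariant bordism theorem [13], and its odd primary part on Führing's work [10].

We do not settle the unstable problem when $\dim L\ge n+4$. There Theorems 1.2 and 1.3 leave the same gap between $ko$ and $KO$ as for closed manifolds. Nor do we treat obtuse angles, non-spin manifolds, or unstable existence in dimensions below five.

Section 2 defines the fundamental class and recalls the index theory that we need. Section 3 proves Theorem 1.2, and Section 4 proves Theorems 1.3 and 1.1. Section 5 applies the results to simple polytopes.

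## 2. Preliminary

In this section, we fix notation and collect the topological and analytic tools. Mean curvature is taken so that a Euclidean ball is mean convex.

### 2.1. Manifolds with faces

A *manifold with faces* is a manifold with corners together with smooth functions $x_1,\dots,x_m\geq0$. The sets $F_i=x_i^{-1}(0)$ must cover the boundary, and the $x_i$ that vanish at a point must be the boundary coordinates of a chart there. Put $F_\sigma=\bigcap_{i\in\sigma}F_i$, and let $F_\sigma^\circ$ be the set of its points lying on no other face. We call $F_\sigma^\circ$ a stratum of depth $|\sigma|$. The *nerve* consists of those $\sigma$ with $F_\sigma\neq\emptyset$.

For a symmetric matrix $N$ with nonnegative entries, let $\rho(N)$ be its largest eigenvalue. By the Perron–Frobenius theorem, $\rho(N)$ has a nonnegative eigenvector and is monotone in the entries of $N$. Thus $\sigma\in L$ exactly when $\rho(1-A_\sigma)<1$.

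**Lemma 2.1.** *If $M$ has a metric with $\theta_{ij}\le\alpha_{ij}$, then $\alpha$ is locally spherical.*

**Proof:** At a point of $F_\sigma$, the outer unit normals $\nu_i$, $i\in\sigma$, are linearly independent. Their Gram matrix $\Gamma$ is therefore positive definite. For $i\neq j$ we have $\Gamma_{ij}=-\cos\theta_{ij}\le A_{ij}\le0$. Hence $\rho(1-A_\sigma)\le\rho(1-\Gamma)<1$. ∎

From now on $A$ and $L$ are fixed. An *$L$-manifold* is a manifold with faces whose nerve lies in $L$. Its faces may be empty or disconnected, and it is compact unless we say otherwise. A bordism of $L$-manifolds is an $L$-manifold with two further disjoint faces, its ends.

### 2.2. The fundamental class

Put
$$C=\{t\in[0,\infty)^m:\operatorname{supp}t\in L\},\qquad \dot C=C\setminus\{0\},$$
and let $C^+$ be the one-point compactification of $C$. For every homology theory $h$,
$$h_n(C,\dot C)\cong\widetilde h_n(C^+)\cong\widetilde h_{n-1}(L).$$
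Note that $t^TAt>0$ on $\dot C$. Fix a smooth function $f$ with $f=0$ on $(-\infty,0]$ and $f'>0$ on $(0,\infty)$.

Let $Y$ be a spin $L$-manifold of dimension $n$. Enlarge it slightly to an open manifold, and choose functions $u_i$ that are positive multiples of the extended functions $-x_i$. Put
$$t=(f(u_1),\dots,f(u_m)),\qquad W=\Big\{\sum t_i\le r\Big\},\tag{2.1}$$
where $r>0$ is a small regular value. Then $W$ is a compact neighbourhood of $Y=t^{-1}(0)$, and $t$ maps $(W,\partial W)$ to $(C,\dot C)$. This defines
$$[Y]\in\Omega_n^{\rm spin}(C,\dot C),$$
which is independent of the choices by linear homotopies. Its images in $ko$ and $KO$ are the classes of the introduction.

Conversely, let $W$ be a closed spin manifold with a map $t:W\to C^+$. Choose $c>0$ and a smooth map $y:t^{-1}(C)\to\mathbb R^m$ with $|y_i-(t_i-c)|<c/2$. We require $0$ to be a regular value of $(y_i)_{i\in\sigma}$ for every $\sigma$, which can be arranged by adding a small generic constant. We say that $\{y_1\le0,\dots,y_m\le0\}$ is *cut out of* $(W,t)$.

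**Lemma 2.2.** *A set $Y$ cut out of $(W,t)$ is an $L$-manifold, and $[Y]$ is the class of $(W,t)$. Two spin $L$-manifolds with the same class are spin bordant as $L$-manifolds.*

**Proof:** The set $Y$ is compact. Since $y_i\ge0$ implies $t_i>0$, its nerve lies in $L$. The linear homotopy from $t$ to $(f(y_i))_i$ stays in $C$ and vanishes only on $Y$. This proves the first assertion.

For the second, take a bordism in $(C,\dot C)$ between the two maps (2.1). Choose $c$ so small that $\max t_i>2c$ on its side boundary. Cut it as above, using $y_i=t_i-c$ on the two ends. For small $c$, the sets $\{f(u_i)\le c\text{ for all }i\}$ are diffeomorphic to the two given $L$-manifolds. ∎

We also need a model for Alexander duality. Let $S$ be the $\ell^1$ unit sphere of $\mathbb R^m$. Its faces are
$$\Delta(J,I)=\operatorname{conv}\big(\{e_j:j\in J\}\cup\{-e_i:i\in I\}\big),$$
where $J$ and $I$ are disjoint and not both empty. Identify $L$ with $C\cap S$. Let $L^*$ be the subcomplex of the barycentric subdivision spanned by the barycentres of faces not in $L$. It is a deformation retract of $S\setminus L$. Let $Z$ be the cone on $L^*$, with coordinates $(y,r)\in L^*\times[0,1]$. Consider the map
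$$(C,\dot C)\times(Z,L^*)\to(\mathbb R^m,\mathbb R^m\setminus0),\qquad (t,y,r)\mapsto t-ry.\tag{2.2}$$
Slant product with the pullback of the Thom class under (2.2) is the Alexander duality isomorphism
$$KO_n(C,\dot C)\cong KO^{m-n}(Z,L^*).\tag{2.3}$$

### 2.3. Dirac operators invertible at infinity

Let $W$ be a compact spin $n$-manifold with boundary. Give its interior a complete metric that is cylindrical at infinity and dominates a metric on $W$. Let $D$ be the Clifford linear Dirac operator. For a smooth map $\Phi:W\to\mathbb R^m$, put
$$D_\lambda(\Phi)=D\,\hat\otimes\,1+\lambda\,\big(1\,\hat\otimes\,c(\Phi)\big).$$
Here $c$ is self-adjoint Clifford multiplication, with $c(w)^2=|w|^2$. The Lichnerowicz formula gives, for a local orthonormal frame $(E_a)$,
$$D_\lambda(\Phi)^2=\nabla^*\nabla+\frac{\rm Sc}4+\lambda^2|\Phi|^2+\lambda\sum_a c(E_a)\,\hat\otimes\,c(\partial_{E_a}\Phi).\tag{2.4}$$

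We use the index theorem for Callias operators in the following form. It says that $D_\lambda(\Phi)$ represents the Kasparov product of the potential with the Dirac class; see [6, 9, 15]. The verification of the product is the same in real $KK$-theory.

**Proposition 2.3.** *Let $(Z,Z_0)$ be a finite CW pair, and let $\Phi_z$, $z\in Z$, be a continuous family in $C^\infty(W,\mathbb R^m)$ with no zero on $(\partial W\times Z)\cup(W\times Z_0)$. For large $\lambda$, the operators $D_\lambda(\Phi_z)$ are Fredholm, and they are invertible for $z\in Z_0$. Up to sign, their index in $KO^{m-n}(Z,Z_0)$ is the slant product of the pulled back Thom class with $[W,\partial W]$.*

In particular, this slant product vanishes if all the operators are invertible.

## 3. The index obstruction

In this section, we prove Theorem 1.2. We first construct the family of potentials, and then show that an $\alpha$-metric makes every operator in the family invertible.

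### 3.1. A family of Gram matrices

Let $\mathcal G$ be the convex set of positive semidefinite $m\times m$ matrices $G$ with $G_{ii}=1$ and $G_{ij}\ge A_{ij}$. It contains the identity. For $v\in\mathbb R^m$, write $v=v^+-v^-$ for the decomposition into positive and negative parts.

**Proposition 3.1.** *There is a continuous map $L^*\to\mathcal G\times(S\setminus L)$, $y\mapsto(G_y,v_y)$, such that*
$$G_yv_y^+=0,\qquad G_yv_y^-=v_y^-,$$
*and $y\mapsto v_y$ is homotopic in $S\setminus L$ to the inclusion.*

**Proof:** Let $\mathcal N_J$ be the set of symmetric matrices $N$ with $0\le N_{ij}\le-A_{ij}$ for distinct $i,j\in J$, and with all other entries zero. For a face $\Delta(J,I)$ not in $L$, put
$$\mathcal Y(J,I)=\{(N,v)\in\mathcal N_J\times\Delta(J,I):\rho(N)\le1,\ Nv^+=v^+\}.$$
These sets increase with the face. For such a pair, $G=1-N$ lies in $\mathcal G$ and satisfies the two required equations. Moreover $v\notin L$, since otherwise $0=v^TGv\ge v^TAv>0$.

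We claim that $\mathcal Y(J,I)$ is contractible. If $I$ contains an index $i$, move $v$ linearly to $-e_i$, and then move $N$ linearly to $0$. Both homotopies stay in $\mathcal Y(J,I)$.

If $I=\emptyset$, then $J\notin L$, so the entrywise largest element $N_J$ of $\mathcal N_J$ has $\rho(N_J)\geq1$. By monotonicity, the set $\{N\in\mathcal N_J:\rho(N)\ge1\}$ is star-shaped about $N_J$. The map $N\mapsto N/\rho(N)$ retracts it onto
$$\mathcal E=\{N\in\mathcal N_J:\rho(N)=1\}.$$
Hence $\mathcal E$ is contractible. The projection $\mathcal Y(J,\emptyset)\to\mathcal E$ has compact convex fibres, which are nonempty by the Perron–Frobenius theorem. Both spaces are compact and semialgebraic, hence polyhedra. Smale's Vietoris theorem [18] says that a surjection of compact polyhedra with contractible, locally contractible fibres is a homotopy equivalence. This proves the claim.

A simplex of $L^*$ is a chain of faces. By induction over skeleta, we can map each simplex into $\mathcal Y(J,I)$, where $\Delta(J,I)$ is the largest face in its chain. Both $v$ and the inclusion then carry this simplex into $\Delta(J,I)\setminus L$. That set is star-shaped about the barycentre of $\Delta(J,I)$, so the same induction gives the homotopy. ∎

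For $(s,r)\in[0,1]^2$, define
$$G_{y,s}=(1-s)\,1+sG_y\in\mathcal G,\qquad \Phi_{y,s,r}(t)=G_{y,s}^{1/2}\,t-rv_y .$$

**Lemma 3.2.** *If $t\in C$ and $\Phi_{y,s,r}(t)=0$, then $t=0$ and $r=0$.*

**Proof:** We omit $y$ from the notation. If $r=0$, use $t^TG_st\ge t^TAt$.

Now let $r>0$. If $s<1$, the equation gives
$$t=r\big((1-s)^{-1/2}v^+-v^-\big).$$
Since $t\in C$, this forces $v^-=0$ and $v\in L$, a contradiction. If $s=1$, then
$$\langle G^{1/2}t,v\rangle=-\langle t,v^-\rangle\le0,\tag{3.1}$$
so $G^{1/2}t\ne rv$. ∎

### 3.2. The main estimate

Call a pair $(G,b)\in\mathcal G\times\mathbb R^m$ *admissible* if $\langle G^{1/2}e_i,b\rangle\le0$ for all $i$. For such a pair,
$$|G^{1/2}t-b|^2\ge t^TGt\ge t^TAt\qquad(t\in C).\tag{3.2}$$

**Proposition 3.3.** *Suppose that $M$ has an $\alpha$-metric. The data (2.1), a complete metric on the interior of $W$, and a number $\lambda_0$ can be chosen so that $D_\lambda(G^{1/2}t-b)$ is invertible for every admissible pair $(G,b)$ and every $\lambda\geq\lambda_0$.*

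**Proof:** *Step 1: strict inequalities.* By a partition of unity, choose a vector field $\xi$ pointing strictly outward along every face. Choose also a symmetric contravariant tensor $\kappa$ with
$$\kappa(dx_i,dx_i)=0\ \text{ on }F_i,\qquad \kappa(dx_i,dx_j)<0\ \text{ on }F_i\cap F_j\quad(i\ne j).$$
Fix $\varepsilon>0$ so small that
$$\tfrac14\mathrm{Sc}-\varepsilon\operatorname{div}\xi-\varepsilon^2|\xi|^2>0\ \text{ on }M,\qquad H_i+2\varepsilon\langle\xi,\nu_i\rangle>0\ \text{ on }F_i .$$
Now add a small positive multiple of $\kappa$ to the inverse metric. These inequalities persist, and in addition $\langle\nu_i,\nu_j\rangle<A_{ij}$ on $F_i\cap F_j$.

Extend the metric and $\xi$ beyond $M$. Near $F_i$, take $u_i$ to be the signed distance to the extended face, positive outside $M$. Then $\nabla u_i=\nu_i$ and $\Delta u_i=H_i$ on $F_i$. Put $U_\delta=\{\sum t_i<\delta\}$. By compactness, there are $c,\delta>0$ such that on $U_\delta$
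$$\begin{aligned}
&\tfrac14\mathrm{Sc}-\varepsilon\operatorname{div}\xi-\varepsilon^2|\xi|^2\ge c,\\
&|\nabla u_i|=1\ \text{ and }\ \Delta u_i+2\varepsilon\langle\xi,\nabla u_i\rangle\ge c&&\text{where }u_i>0,\\
&\langle\nabla u_i,\nabla u_j\rangle\le A_{ij}&&\text{where }u_i,u_j>0 .
\end{aligned}\tag{3.3}$$
Complete the metric on the interior of $W$ without changing it on $U_\delta$.

*Step 2: the estimate near $M$.* Put $\Phi=G^{1/2}t-b$. Then
$$d\Phi=\sum_i f'(u_i)\,du_i\otimes G^{1/2}e_i,\qquad |G^{1/2}e_i|=1 .$$
On $U_\delta$, the last term of (2.4) therefore has norm at most $\lambda\sum f'(u_i)$. By (3.2) and (3.3), we also have $|\Phi|^2\ge|\sum t_i\nabla u_i|^2$ there. So a spinor $\psi$ compactly supported in $U_\delta$ satisfies
$$\|D_\lambda(\Phi)\psi\|^2\ge\int|\nabla\psi|^2+\Big(\frac{\rm Sc}4+\lambda^2\Big|\sum t_i\nabla u_i\Big|^2-\lambda\sum f'(u_i)\Big)|\psi|^2.\tag{3.4}$$

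For any vector field $\Theta$, expanding $\int|\nabla\psi+\Theta\otimes\psi|^2\geq0$ and integrating by parts gives
$$\int|\nabla\psi|^2\ge\int(\operatorname{div}\Theta-|\Theta|^2)|\psi|^2 .$$
Take $\Theta=\lambda\sum t_i\nabla u_i-\varepsilon\xi$. Then
$$\begin{aligned}\operatorname{div}\Theta-|\Theta|^2={}&\lambda\sum f'(u_i)-\lambda^2\Big|\sum t_i\nabla u_i\Big|^2\\
&+\lambda\sum t_i\big(\Delta u_i+2\varepsilon\langle\xi,\nabla u_i\rangle\big)-\varepsilon\operatorname{div}\xi-\varepsilon^2|\xi|^2 .\end{aligned}$$
The first two terms cancel the corresponding terms in (3.4). By (3.3), we obtain
$$\|D_\lambda(\Phi)\psi\|^2\ge c\int\Big(1+\lambda\sum t_i\Big)|\psi|^2.\tag{3.5}$$

*Step 3: the global estimate.* Outside $U_{\delta/2}$, inequality (3.2) gives $|\Phi|^2\ge c'>0$, while $d\Phi$ and $\mathrm{Sc}$ are bounded. For $\psi$ supported there, (2.4) gives
$$\|D_\lambda(\Phi)\psi\|^2\ge(c'\lambda^2-c''\lambda-c'')\|\psi\|^2.\tag{3.6}$$
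The constants do not depend on $(G,b)$.

Choose smooth functions with $\chi_1^2+\chi_2^2=1$, such that $\chi_1=1$ on $U_{\delta/2}$ and $\operatorname{supp}\chi_1\subset U_\delta$. Then
$$\|D_\lambda(\Phi)\psi\|^2=\sum_{a=1}^2\Big(\|D_\lambda(\Phi)(\chi_a\psi)\|^2-\int|d\chi_a|^2|\psi|^2\Big).$$
The error terms are supported where $\sum t_i\ge\delta/2$. On that set, the lower bounds in (3.5) and (3.6) both tend uniformly to infinity with $\lambda$. Hence $D_\lambda(\Phi)^2\ge c$ for all large $\lambda$. ∎

### 3.3. Proof of Theorem 1.2

By Lemma 2.1, $M$ is an $L$-manifold. Consider a path in the square $[0,1]^2$ from $(s,r)=(0,0)$ to the edge $r=1$. Restricting $\Phi_{y,s,r}$ to this path gives a family over the cone $Z$, since $\Phi_{y,0,0}(t)=t$ does not depend on $y$. By Lemma 3.2, this family is a map of pairs
$$(C,\dot C)\times(Z,L^*)\to(\mathbb R^m,\mathbb R^m\setminus0),$$
and its homotopy class does not depend on the path.

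For the path along the edge $s=0$, the map is $t-rv_y$. By Proposition 3.1, it is homotopic to (2.2).

Now take the path that runs first along $r=0$ and then along $s=1$. Every pair $(G_{y,s},rv_y)$ on this path is admissible, by (3.1). By Proposition 3.3, all the associated operators are invertible for large $\lambda$. By Proposition 2.3, the image of $[M]_{KO}$ under (2.3) is zero. Since (2.3) is an isomorphism, $[M]_{KO}=0$. ∎

## 4. Construction of metrics

In this section, we prove Theorems 1.3 and 1.1. We work with metrics that are rotationally symmetric around each stratum. This local symmetry allows equivariant surgery, although no group acts on $M$.

### 4.1. Round metrics

For $\sigma\in L$, let $E_\sigma$ be $\mathbb R^\sigma$ with the inner product $A_\sigma$, and put
$$Q_\sigma=\{z\in E_\sigma:\langle z,e_i\rangle\le0\text{ for all }i\in\sigma\}.$$
This cone has dihedral angles $\alpha_{ij}$. For $\tau\subset\sigma$, the group $O(E_\tau)$ is the subgroup of $O(E_\sigma)$ that fixes $E_\tau^\perp$ pointwise.

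**Definition 4.1.** A *round structure* on an $L$-manifold is an atlas of charts in the models $\mathbb R^{n-|\sigma|}\times Q_\sigma$ that preserve the labels of faces. Near each point of each $F_\tau^\circ$, the transition maps must extend to $O(E_\tau)$-equivariant local diffeomorphisms. A function, map or metric is *round* if near each point of each $F_\tau^\circ$ it extends, in these charts, to a smooth $O(E_\tau)$-invariant one.

In a chart, any smooth function of $(p,|z|^2)$ is round, and so is the Euclidean metric. Hence round partitions of unity and round metrics exist.

For a round metric, each face is locally fixed by an isometric reflection, so it is totally geodesic. The metric on the normal space of $F_\tau^\circ$ is a multiple of that of $E_\tau$, so the dihedral angles are $\alpha_{ij}$. Thus a round metric of positive scalar curvature is an exact $\alpha$-metric.

**Lemma 4.2.** *Every $L$-manifold, compact or not, has a round structure and a round metric. If these are given near a closed subset, they can be kept on a smaller neighbourhood of it.*

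**Proof:** We use downward induction on depth. Suppose that the structure is defined on a neighbourhood $U$ of the closed subset and of all strata of depth greater than $k$. Let $|\tau|=k$, and choose a round metric on $U$.

Its normal exponential map is equivariant. It therefore gives a tubular neighbourhood of $F^\circ_\tau\cap U$, with fibre $Q_\tau$, that is compatible with the round structure. After shrinking $U$, the relative tubular neighbourhood theorem for manifolds with corners extends this tube over $F_\tau^\circ$.

Products of charts of $F_\tau^\circ$ with $Q_\tau$ have $O(E_\tau)$-equivariant transition maps. On a sufficiently thin tube, they extend the round structure. Finally, the metric extends by a round partition of unity. ∎

### 4.2. Surgery and bordism

Let $X$ be an $n$-dimensional $L$-manifold. Suppose that $S^p\times D^q$ is embedded in its stratum $F_\tau^\circ$, where $p+q=n-|\tau|$. Thicken this to $S^p\times D(\mathbb R^q\times Q_\tau)$, and replace it by $D^{p+1}\times S(\mathbb R^q\times Q_\tau)$. Here $D(\cdot)$ and $S(\cdot)$ denote the unit ball and unit sphere. We call this a *surgery in the stratum $\tau$, of codimension $q+|\tau|$*. For $p=-1$, it adds the component $S(\mathbb R^q\times Q_\tau)$.

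**Lemma 4.3.** *Surgery of codimension at least three preserves the existence of a round structure with a round metric of positive scalar curvature.*

**Proof:** For $p=-1$, use the standard metric of the sphere. Otherwise, the normal exponential map identifies a neighbourhood of the surgery sphere with the part over $Q_\tau$ of an open invariant subset of $F_\tau^\circ\times E_\tau$. The metric extends to this subset as an $O(E_\tau)$-invariant metric of positive scalar curvature.

We apply the equivariant surgery theorem [13, §2]. It states that, for a compact Lie group acting on a possibly noncompact manifold, equivariant surgery of codimension at least three preserves invariant positive scalar curvature. The metric is changed only in a prescribed neighbourhood of the sphere.

Use it for $S^p\times D(\mathbb R^q\oplus E_\tau)$, and retain the part of the result over $Q_\tau$. On the altered region, the charts and the metric have the symmetry $O(E_\tau)$. Hence they have the symmetry $O(E_\omega)$ for every $\omega\subset\tau$, and so are round. ∎

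**Proposition 4.4.** *Let $M$ satisfy the hypotheses of Theorem 1.1, with $n\ge5$. Suppose that $[M]=[X]$ for a spin $L$-manifold $X$ with a round metric of positive scalar curvature. Then $M$ has such a metric as well.*

**Proof:** Let $N$ be a spin bordism of $L$-manifolds from $X$ to $M$, given by Lemma 2.2. Write $N_\tau$ for its closed strata, and $F_\tau$ for those of $M$. We first modify $N$ by surgeries in its strata, choosing the framings so that the spin structure extends.

Every edge $\tau$ of $L$ has $F_\tau\ne\emptyset$, by the definition of $A$. We use surgeries on $0$-spheres to make $N_\tau$ connected for each edge. Next, we use surgeries on $0$-spheres and circles to make each $N_i$ connected and simply connected. Finally, interior surgeries make $N$ $2$-connected; the $2$-spheres involved have trivial normal bundles because $N$ is spin.

No step changes a stratum treated in an earlier step. Since $M$ is simply connected and its faces are connected, we now have
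$$(N_\tau,F_\tau)\ \text{ is $(2-|\tau|)$-connected for }|\tau|\le2.\tag{4.1}$$

We remove handles by downward induction on depth. Suppose that $N$ is a product along all strata of depth greater than $k$, and let $|\tau|=k$. Then $N_\tau$ is a bordism that is a product along its side boundary. Choose a handle decomposition of it relative to $F_\tau$, away from that side boundary.

By Wall's theorem [21], an $r$-connected bordism pair of dimension at least $r+4$ has a decomposition without handles of index at most $r$. In view of (4.1) and $n\ge5$, we may therefore assume that every index $q$ satisfies $q\ge3-k$. For $k\ge3$ this is no restriction.

Read these handles from the end $X$, thicken them by $Q_\tau$, and remove them from $N$. Each one changes $X$ by a surgery in the stratum $\tau$, of codimension $q+k\ge3$. The remaining bordism is a product along $N_\tau$.

For $\omega\subsetneq\tau$, we have removed from $N_\omega$ only a collar and thin neighbourhoods of discs lying in its boundary. So (4.1) persists for the strata still to be treated. After the step $k=0$, the whole bordism is a product. Thus $M$ is obtained from $X$ by surgeries covered by Lemma 4.3. ∎

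### 4.3. Representatives of positive scalar curvature

We recall two results about a class $x\in\Omega_n^{\rm spin}(T)$ whose image in $ko_n(T)$ is zero, where $T$ is a finite complex. See [20] for an account of both.

**(a)** (Stolz [19].) An odd multiple of $x$ is represented by a composite $W\to W_0\to T$. Here $W\to W_0$ is an $\mathbb HP^2$-bundle with structure group $PSp(3)$ over a closed spin manifold.

**(b)** (Jung, Führing [10].) Some $2^rx$ is represented by the boundary $(W,t)$ of a Baas–Sullivan manifold [2] with its singularities removed. The singularity types $P_j$ are closed spin manifolds with metrics $g_j$ of positive scalar curvature.

We use the following description of (b), which is given by the collars of the Baas–Sullivan manifold. The manifold $W$ has a finite open cover $\{O_j\}$ with compatible product decompositions
$$\bigcap_{j\in I}O_j=P_I\times V_I,\qquad P_I=\prod_{j\in I}P_j .$$
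There are smooth functions $\chi_j:W\to[0,1]$, compactly supported in $O_j$, with $\max_j\chi_j=1$. The map $t$ and all the $\chi_i$ are constant along $P_j$ on $O_j$.

**Proposition 4.5.** *Every class in the kernel of $\Omega_n^{\rm spin}(C,\dot C)\to ko_n(C,\dot C)$ is represented by an $L$-manifold with a round metric of positive scalar curvature.*

**Proof:** The classes represented in this way form a subgroup. Regard the given class as a reduced class of $T=C^+$. It is enough to treat the two multiples supplied by (a) and (b).

In case (a), cut an $L$-manifold $Y_0$ out of $W_0$, and give it a round structure and a round metric. Using a round partition of unity, approximate the classifying map of the bundle by a round map into a smooth finite-dimensional approximation of $BPSp(3)$. Pull back a connection under this map. The total space over $Y_0$ then has a round structure, and the connection metrics on it are round. They have positive scalar curvature when the fibres are small enough. By Lemma 2.2, this total space represents the required class.

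In case (b), put $T_j=\operatorname{supp}\chi_j$ and $I(p)=\{j:p\in T_j\}$. Call a function *basic* if, for every $j$, it is constant along $P_j$ near $T_j$. The $P_{I(p)}$-fibre through $p$ misses every $T_j$ with $j\notin I(p)$. Hence a bump function on $V_{I(p)}$ with small support pulls back to a basic function.

It follows that there are basic partitions of unity supported arbitrarily close to these fibres. Since $t$ is constant on the fibres, the map $y$ in Lemma 2.2 can be chosen basic. Let $Y$ be the $L$-manifold that it cuts out. Near $Y\cap\bigcap_{j\in I}T_j$, this manifold is a product $P_I\times V_I'$, where $V'_I$ is a possibly noncompact $L$-manifold.

Apply the relative form of Lemma 4.2 to the $V_I'$, by downward induction on $|I|$. We obtain a round structure and a round metric on $Y$ that split off $(P_j,g_j)$ near $T_j$. The bump functions above can now be chosen round. Summing them gives round basic functions $w_j\ge0$, supported in $T_j$, with $\max_jw_j\ge1$.

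Multiply the factor $g_j$ by $e^{-2Rw_j}$. The resulting metric is round. Near a point $p$ it is a multiply warped product over $V'_{I(p)}$, so
$$\mathrm{Sc}\ \ge\ \sum_{j\in I(p)}e^{2Rw_j}\,\mathrm{Sc}(g_j)-c\,(1+R^2)$$
for a constant $c$ independent of $p$ and $R$. Since some $w_j(p)\ge1$, this is positive for large $R$. ∎

### 4.4. Proofs of Theorems 1.3 and 1.1

Theorem 1.3 follows from Propositions 4.5 and 4.4.

For Theorem 1.1, note that $M\times B^k$ has the same complex $L$ as $M$. Its class is $\beta^k$ times that of $M$, where $\beta\in ko_8$ is the Bott element.

Clearly (3) implies (2). Since $\beta$ is invertible in $KO$, Theorem 1.2 shows that (2) implies (1). If (1) holds, then $\beta^k[M]_{ko}=0$ for some $k\geq1$, because $KO=ko[\beta^{-1}]$. Applying Theorem 1.3 to $M\times B^k$ gives (3).

Finally, the cofibre of $ko\to KO$ has homotopy groups only in degrees at most $-4$. If $\dim L\le n+3$, the corresponding homology of $L$ vanishes in degree $n$. Hence $\widetilde{ko}_{n-1}(L)\to\widetilde{KO}_{n-1}(L)$ is injective, and for $n\ge5$ Theorem 1.3 applies to $M$ itself. ∎

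## 5. Simple polytopes

In this section, we make the criterion explicit for a simple convex polytope $P$ of dimension $n\ge2$, regarded as a manifold with faces. Its nerve $K$ is a triangulated $(n-1)$-sphere. In (2.1), the map $\partial W\to\dot C\simeq L$ factors through a map of degree $\pm1$ onto $K$. So $[P]$ is, up to sign, the image of the fundamental class of $K$ under the inclusion $K\subset L$.

**Corollary 5.1.** *Let $\alpha$ be locally spherical on $P$.*

1. *If the facets through some vertex of $P$ form a maximal simplex of $L$, then $P$ has no $\alpha$-metric.*
2. *If $n\ge5$ and the inclusion $K\subset L$ is null-homotopic, then $P$ has an exact $\alpha$-metric.*

**Proof:** In (1), call the maximal simplex $\sigma$. The collapse $L\to\sigma/\partial\sigma$ has degree $\pm1$ on $K$. It therefore sends $[P]_{KO}$ to a generator of $\widetilde{KO}_{n-1}(S^{n-1})=\mathbb Z$, and Theorem 1.2 applies. In (2), we have $[P]_{ko}=0$, and Theorem 1.3 applies. ∎

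**Example 5.2.** Let $P=\Delta^a\times\Delta^b$, with $a,b\ge2$ and $a+b\ge5$. Prescribe angles with cosine $p$ between facets coming from the first factor, $q$ between facets coming from the second, and $r$ between facets coming from different factors.

A set of $i\geq1$ facets of the first kind and $j\geq1$ of the second kind lies in $L$ exactly when
$$(i-1)p<1\quad\text{and}\quad\big(1-(i-1)p\big)\big(1-(j-1)q\big)>ij\,r^2 .$$
The angles are locally spherical when this holds for $(i,j)=(a,b)$. In that case, $P$ has an $\alpha$-metric if and only if
$$(1-ap)\big(1-(b-1)q\big)>(a+1)b\,r^2\quad\text{or}\quad\big(1-(a-1)p\big)(1-bq)>a(b+1)\,r^2 ,$$
and the metric can then be chosen exact.

Indeed, $K=\partial\Delta^a*\partial\Delta^b$. If either inequality holds, then $L$ contains one of the contractible complexes $\Delta^a*\partial\Delta^b$ and $\partial\Delta^a*\Delta^b$, and Corollary 5.1(2) applies. If both fail, every top-dimensional simplex of $K$ is maximal in $L$, and Corollary 5.1(1) applies.
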